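# Optimal number of replacement manifolds for coherent 2D electron flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The replacement-manifold (RM) method of Vaníček and Heller describes coherent branched flow through $n$ rows of impurities by exponentially many Gaussian wave packets. We determine how many are needed. For a homogeneous random sample, an explicit consolidation of the RMs gives a uniform wave function with error $\delta$ from $O(n^2\log^2(n/\delta))$ packets. We then prove that, at any fixed accuracy and for any strength and density of the impurities, the smallest possible number of Gaussians has exact order $n^2/\log n$. Every fixed basis needs order $n^2$ functions. Adapted Gaussians therefore beat the count of Planck cells by a logarithm, and no Gaussian method can do better.

## I. Introduction

Electrons crossing a two-dimensional electron gas are slightly deflected by many impurities, and their current splits into narrow branches decorated by interference fringes [2,3]. Classical trajectories account for the branches. The fringes require a wave function, and the primitive semiclassical one is singular at the caustics that the impurities keep creating.

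Vaníček and Heller [1] avoided these singularities by using replacement manifolds, which they had introduced in Ref. [4]. In their quantum-map model, each impurity replaces a Gaussian wave packet by a short series of new packets with analytic coefficients. They found excellent numerical agreement after eight impurities. With four terms in each series, however, the number of packets is $4^n$, and no error bound was given. They suggested pruning or projection as possible remedies.

Gaussian methods now contain both remedies. Time-sliced propagation [5] repeatedly expands the wave function on a phase-space lattice of the kind used by Davis and Heller [6]. Bergold and Lasser [7] proved an error bound for it on a prescribed lattice. Matching pursuit [8] and variational decomposition [9] search numerically for short expansions, but do not tell how short these can be. Lower bounds are known for coherent states and for many-mode states in quantum information [10]. To our knowledge, the minimal number of Gaussians has not been found for a wave propagating through a disordered medium.

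Here we find it for branched flow. Section II states the results, and Section III reduces the RM expansion to polynomial size. In Section IV we estimate how fast two electrons in the same sample separate in phase space. This estimate is used in Section V to write the wave function as a sum of a bounded number of Gaussian noises. Both bounds on the optimal number of packets follow in Section VI. Section VII discusses the scope of the results, and two routine estimates are left to the Appendix.

## II. Quantum-map model and the number of replacement manifolds

We use the units of Ref. [1], in which the impurity radius, the mass, and the time between rows equal one. With $k=p/\hbar=-i\partial_q$ and $G(q)=e^{-q^2}$, the quantum map is
$$
\psi_j=K_jU\psi_{j-1},\qquad U=e^{-i\hbar k^2/2},\qquad K_j=\exp\Big[i\epsilon\sum_{y\in Y_j}G(q-y)\Big],\tag{1}
$$
where $Y_j$ is the set of impurities in row $j$. The RM expansion inserts
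$$
e^{i\epsilon G(q-y)}=\sum_{l\ge0}\frac{(i\epsilon)^l}{l!}e^{-l(q-y)^2}\tag{2}
$$
at every impurity. Each resulting term has the form $c\,e^{aq-bq^2}$ with $\operatorname{Re}b>0$, and belongs to a complex straight line in phase space. Let $\mathcal G_N$ be the set of sums of $N$ such functions, with no other restriction on the complex parameters.

Ref. [1] has one impurity in each row. To describe a sample that remains wider than the flow, we take the $Y_j$ to be independent Poisson sets of density $\nu$. The incident wave is the beam $\psi_0=(\pi w^2)^{-1/4}e^{-q^2/2w^2}$, of any width $1\le w\le n^{3/2}$. The parameters $\epsilon\ne0$, $\nu>0$, and $\hbar>0$ are arbitrary and fixed, and $n$ is large. Constants $c,C>0$ depend only on these three parameters and on any subscripts shown.

We write $\mathbb E$ for the disorder average and $[\![X]\!]=(\mathbb E\|X\|^2)^{1/2}$, where $\|\cdot\|$ is the $L^2$ norm. Let $N_n(\delta)$ be the least $N$ with $[\![\operatorname{dist}(\psi_n,\mathcal G_N)]\!]\le\delta$. The packets may thus be optimized separately for each sample.

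**Theorem 1.** *Let $e^{-\sqrt n}\le\delta<1$ and $L=\log(n/\delta)$.*

*(a) The recursion (7) below, with at most $Cn^2L^2$ Gaussians, produces $\tilde\psi_j$ satisfying $[\![\psi_j-\tilde\psi_j]\!]\le\delta$ and $\mathbb E\sup_q|\psi_j-\tilde\psi_j|^2\le\delta^2$ for all $j\le n$.*

*(b) In the setting of Ref. [1], with a plane wave $\psi_0=1$ and one impurity per row at any $|y_j|\le n^2$, at most $Cn^3L$ Gaussians give the scattered wave $\psi_j-1$ within $\delta$. This holds in $L^2$ and uniformly in $q$, for every configuration.*

**Theorem 2.** *For every $0<\delta<1$ and all $n\ge n_0(\delta)$,*
$$
c_\delta\frac{n^2}{\log n}\le N_n(\delta)\le C_\delta\frac{n^2}{\log n}.\tag{3}
$$
*In contrast, the smallest dimension of a sample-independent subspace that achieves accuracy $\delta$ lies between $c_\delta n^2$ and $C_\delta n^2$.*

We will need three facts about a Poisson set $Y$ [11]. It remains Poisson under independent, identically distributed displacements of its points, and it satisfies the Campbell and Mecke formulas
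$$
\mathbb E\,e^{\sum_{y\in Y}f(y)}=e^{\nu\int(e^f-1)},\qquad
\mathbb E\sum_{y\in Y}f(y,Y)=\nu\int\mathbb E f(y,Y\cup\{y\})\,dy.\tag{4}
$$

## III. Consolidation of the replacement manifolds

We first locate the wave function in phase space. For real $a,b$,
$$
e^{aq+bk}U=Ue^{aq+(b+\hbar a)k},\qquad e^{aq+bk}K_j(q)=K_j(q-ib)e^{aq+bk}.
$$
Since $\operatorname{Im}G(u-ib)=e^{b^2-u^2}\sin2ub$ is odd in $u$, Eq. (4) gives $\mathbb E|K_j(q-ib)|^2\le e^{Cb^2}$ for $|b|\le1$. Also $\|e^{aq+bk}\psi_0\|^2=e^{a^2w^2+b^2/w^2}$. The rows are independent, so for $j\le n$ and $|b|+\hbar n|a|\le1$,
$$
[\![e^{aq+bk}\psi_j]\!]^2\le\exp[C(nb^2+n^3a^2)].\tag{5}
$$
(One may argue with finitely many impurities and then use Fatou's lemma.) In particular, we recover the familiar spreading laws [12],
$$
[\![k\psi_j]\!]^2\le Cn,\qquad[\![q\psi_j]\!]^2\le Cn^3.\tag{6}
$$

Let $g_z=\pi^{-1/4}e^{-(q-q_z)^2/2+ik_z(q-q_z)}$, where $z=(q_z,k_z)\in h\mathbb Z^2$ and $h^2=1/2L$. Put $S=(h^2/2\pi)\sum_z|g_z\rangle\langle g_z|$. Let $S_\Omega$ be the same sum restricted to a box $\Omega=\{|q_z|\le q_{\max},\ |k_z|\le k_{\max}\}$. As in time-sliced propagation [5,7], we set
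$$
\tilde\psi_0=S_\Omega\psi_0,\qquad\tilde\psi_j=S_\Omega K_jU\tilde\psi_{j-1}.\tag{7}
$$
The coefficients remain analytic. If $\bar g_z\,Ug_{z'}=c\,e^{aq-bq^2}$, a single impurity at $y$ gives
$$
\langle g_z|K_jU|g_{z'}\rangle=c\sum_{l\ge0}\frac{(i\epsilon)^l}{l!}\sqrt{\frac\pi{b+l}}\exp\Big[\frac{(a+2ly)^2}{4(b+l)}-ly^2\Big].
$$
For a row of impurities, the product of the series (2) gives a multiple sum of the same type.

*Proof of Theorem 1.* The Weyl symbol of $|g_z\rangle\langle g_z|$ is $2e^{-|\cdot-z|^2}$. Poisson summation therefore writes $S-1$ as a sum of unitary displacements with weights $e^{-|z'|^2/4}$, where $0\ne z'\in(2\pi/h)\mathbb Z^2$. Hence $\|S-1\|\le\eta=Ce^{-19L}$, and the same holds for any translate of the lattice.

Up to a phase, $e^{-bk}g_z=e^{-bk_z+b^2/2}g_{z-(0,b)}$. Thus, for $b>0$,
$$
\frac{h^2}{2\pi}\sum_{k_z>k_{\max}}|\langle g_z|\psi\rangle|^2\le(1+\eta)\,e^{b^2-2bk_{\max}}\|e^{bk}\psi\|^2,\tag{8}
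$$
and similarly for the other three sides of the box. Choose $b=(L/n)^{1/2}$ and $a=b/[(1+\hbar)n]$. Take $k_{\max}=C(nL)^{1/2}$ and $q_{\max}=C(n^3L)^{1/2}$ with $C$ large. Since $0\le S-S_\Omega\le1+\eta$, Eqs. (5) and (8) give $[\![(1-S_\Omega)\psi_j]\!]\le Ce^{-19L}$. The box contains at most $Cn^2L^2$ lattice points.

The error $e_j=\psi_j-\tilde\psi_j$ obeys $e_j=(1-S_\Omega)\psi_j+S_\Omega K_jUe_{j-1}$, so $[\![e_j]\!]\le(\delta/n)^{10}$. Estimating $\tilde\psi_j$ term by term gives $[\![\partial_qe_j]\!]\le Cn^6$. The uniform bound follows from $\sup|e_j|^2\le\|e_j\|\,\|\partial_qe_j\|$.

In case (b), the scattered wave obeys $\chi_j=K_jU\chi_{j-1}+(K_j-1)$ with $\chi_0=0$, and we apply $S_\Omega$ after each step. Now $|K_j(q-ib)|\le C$ and $\|e^{aq+bk}(K_j-1)\|\le Ce^{|a||y_j|}$ for $|a|,|b|\le1$. The bound (5) is therefore replaced by $e^{Cn}$ when also $|a|\le1/n$. Moreover $\|\chi_j\|\le Cn$ and $\|\partial_q\chi_j\|\le Cn^2$. The same argument applies with $b=1$, $k_{\max}=Cn$, and $q_{\max}=Cn^2$. ∎

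## IV. Two electrons in the same sample

Theorem 2 requires fourth moments of the wave function. These have been studied in asymptotic regimes of the paraxial equation [13]. We need a bound at fixed parameters, which we prove by a variant of Nash's method [14].

Place two noninteracting electrons at $\bar q\pm x$. Averaging over the disorder and tracing out $\bar q$ leaves an operator $\rho$ on functions of $x$. One step acts on it by $\mathcal E=m\mathcal V$. Here $\mathcal V\rho=e^{-i\hbar k^2/4}\rho\,e^{i\hbar k^2/4}$, with $k=-i\partial_x$, and $m$ multiplies the kernel $\rho(x,x')$ by
$$
m=\exp\Big[\nu\int\big(e^{i\epsilon[H(u)+H(-u)]}-1\big)du\Big],\qquad H(u)=G(u-x)-G(u-x').
$$
For electrons in independent samples we would have $\mathcal E_0=m_0\mathcal V$, with
$$
m_0=\exp\Big[2\nu\int(\cos\epsilon H-1)\,du\Big].
$$
Both maps are averages of unitary conjugations. They contract the trace, Hilbert–Schmidt, and operator norms, written $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|_\infty$. The map $\mathcal E$ commutes with left and right multiplication by the parity $\mathcal P$.

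Put $r=x-x'$ and $s=x+x'$. Then $m_0$ depends only on $r$. The function $m$ is symmetric in $r$ and $s$, has bounded derivatives, and equals one on both axes. The Appendix shows that
$$
|m|\le e^{-c\min(1,r^2)\min(1,s^2)},\qquad0<m_0\le e^{-c\min(1,r^2)},\tag{9}
$$
$$
|\partial^\alpha(m-m_0)|\le C_\alpha\,e^{-c(|s|-|r|)_+^2}.\tag{10}
$$
Let $\hat\rho(\kappa,r)$ be the Fourier transform of the kernel in $s$. Then $|\hat\rho|\le2\|\rho\|_1$, and $\mathcal V=e^{i\hbar\partial_s\partial_r}$ replaces $r$ by $r-\hbar\kappa$ in $\hat\rho$. The operation $\rho\mapsto\rho\mathcal P$ exchanges $r$ and $s$.

**Lemma 1.** *For $t\ge1$, $\|\mathcal E^t\rho\|_2\le C\|\rho\|_1/t$ and $\|\mathcal E^t\rho\|_\infty\le C\|\rho\|_1/t^2$.*

*Proof.* We first show that only slowly varying kernels and their exchange images escape damping. For small $\eta$, let $A$ and $B$ project kernels onto $|r|\le\eta$ and $|s|\le\eta$, and let $Q=A+B-AB$. A tilde denotes conjugation, $\tilde A=\mathcal V^{-1}A\mathcal V$, so that $\tilde A$ projects onto $|r+\hbar\kappa|\le\eta$.

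The pairs $(A,B)$, $(\tilde A,\tilde B)$, $(A,\tilde A)$, and $(B,\tilde B)$ commute. At fixed $r$, the product $\tilde AB$ restricts the conjugate variables $s$ and $\kappa$ to intervals of length $O(\eta)$. Its norm is therefore $O(\eta)$, and by symmetry so is that of $\tilde BA$. Multiplying out,
$$
\tilde QQ=\tilde AA+\tilde BB+O(\eta).
$$

Let $\Delta=\|\rho\|_2^2-\|\mathcal E^2\rho\|_2^2$. By Eq. (9), the parts of $\mathcal V\rho$ and $\mathcal V\mathcal E\rho$ outside the range of $Q$ have norm at most $C_\eta\sqrt\Delta$. On that range, $m=1+O(\eta)$. Hence
$$
\|\mathcal E^2\rho\|_2\le\|Q\mathcal VQ\mathcal V\rho\|_2+C\eta\|\rho\|_2+C_\eta\sqrt\Delta .
$$
With $\Lambda=\mathcal V^{-1}\tilde AA\mathcal V$, this gives
$$
\|\mathcal E^2\rho\|_2\le\|\Lambda\rho\|_2+\|\Lambda(\rho\mathcal P)\|_2+C\eta\|\rho\|_2+C_\eta\sqrt\Delta.\tag{11}
$$
The operator $\Lambda$ projects onto a subset of $\{|r|\le3\eta,\ \hbar|\kappa|\le2\eta\}$.

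Next we show that the slow part decays. For $T\ge2$ we claim
$$
\|\Lambda\mathcal E^T\rho\|_2\le C\|\rho\|_1/T+C\eta^{1/10}\|\rho\|_2.\tag{12}
$$
Take $\zeta=\Lambda\zeta$ with $\|\zeta\|_2=1$, and pair it with the identity
$$
\mathcal E^T=\mathcal E_0^T+\sum_{t=0}^{T-1}\mathcal E_0^t\,(m-m_0)\,\mathcal V\,\mathcal E^{T-1-t}.\tag{13}
$$
The kernel $\zeta_t=\mathcal E_0^{*t}\zeta$ is explicit:
$$
\hat\zeta_t(\kappa,r)=d_t\,\hat\zeta(\kappa,r+t\hbar\kappa),\qquad d_t=\prod_{l=1}^tm_0(r+l\hbar\kappa).
$$
A linear function of $l\in\{1,\dots,t\}$ has at least half its maximal modulus on a fixed fraction of the indices. By Eq. (9), for $t\ge2$,
$$
d_t\le\exp[-ct\min(1,r^2+t^2\kappa^2)].
$$
The Cauchy–Schwarz inequality and $|\hat\rho|\le2\|\rho\|_1$ then bound the first term of Eq. (13) by $C\|\rho\|_1/T$.

The other terms are bounded by $\|\rho\|_2\sum_t\|(\bar m-m_0)\zeta_t\|_2$. The support of $\zeta_t$ meets $|r|>1$ only for $t\ge c/\eta$, and there $d_t\le e^{-ct}$. This region contributes $Ce^{-c/\eta}$ to the sum. For $|r|\le1$, Eq. (10) and $m=m_0$ at $r=0$ give $|m-m_0|\le C|r|e^{-cs^2}$. Bounding $\sup_s|\zeta_t|$ by Cauchy–Schwarz in $\kappa$, we find that the squared norm over this region is at most
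$$
C\sup_{|r|\le1}r^2\int_{\hbar|\kappa|\le2\eta}d_t^2\,d\kappa\le C\min(\eta,t^{-5/2}).
$$
The square roots sum to at most $C\eta^{1/10}$, which proves Eq. (12).

Finally, let $\|\rho\|_1=1$ and $a_t=\|\mathcal E^t\rho\|_2$, a nonincreasing sequence. Apply Eq. (12) to $\mathcal E^t\rho$ and $(\mathcal E^t\rho)\mathcal P$, and Eq. (11) to $\mathcal E^{t+T}\rho$. For a sufficiently small fixed $\eta$,
$$
a_{t+T+2}\le\tfrac14a_t+C/T+C(a_t^2-a_{t+T+2}^2)^{1/2}.
$$
Choose $\frac34\le\theta<1$ with $C\sqrt{1-\theta^2}\le\frac14$. If $a_{t+T+2}>\theta a_t$, the inequality forces $a_t\le4C/T$. Thus $a_{t+T+2}\le\max(\theta a_t,4C/T)$.

Divide $[t,2t]$ into $J$ blocks, where $\theta^J\le\frac14$. For large $t$ we obtain $a_{2t}\le\max(a_t/4,C/t)$, and hence $a_t\le C/t$. The adjoint $\mathcal E^*$ is obtained from $\mathcal E$ by complex conjugation and conjugation with $\mathcal V$, so it obeys the same bound. By duality $\|\mathcal E^t\rho\|_\infty\le C\|\rho\|_2/t$, and composing the two bounds proves the second claim. ∎

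## V. Decomposition of the wave function into Gaussian noises

### A. Response to displaced impurities

For a real function $f$ and an impurity $y\in Y_j$, define
$$
u_y^f=K_nU\cdots K_{j+1}U\,f(q-y)\psi_j .
$$
Then $\partial\psi_n/\partial y=-i\epsilon u_y^{G'}$. From now on, sums over impurities include only the $n'=\lceil n/2\rceil$ rows with $j>n/2$. Because $|\psi_j|$ is independent of $Y_j$,
$$
\mathbb E\sum_y\|u_y^f\|^2=n'\nu\|f\|^2.\tag{14}
$$
The next lemma says that these responses are spread over order $n^2$ dimensions.

**Lemma 2.** *If $\hat f$ is smooth and compactly supported away from zero, then $\mathbb E\sum_{y,y'}|\langle u_y^f|u_{y'}^f\rangle|^2\le C_f$.*

*Proof.* Constants here may depend on $f$. Let $\rho_j$ be the averaged relative state of $\psi_j\otimes\psi_j$. By Lemma 1 and Eq. (6), $\omega=\rho_j$ satisfies
$$
\omega\ge0,\qquad\|\omega\|_\infty\le C/n^2,\qquad\operatorname{tr}k^2\omega\le Cn.\tag{15}
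$$
For any such $\omega$, any function $a\ge0$, and any real $\tau$,
$$
\operatorname{tr}[a(x+\tau k)\,\omega]\le C\big(\|a\|_{L^1}+\sup a\big)/n.\tag{16}
$$
To see this, insert $1=\Pi+(1-\Pi)$ in $\|a^{1/2}\omega^{1/2}\|_2^2$, where $\Pi$ projects onto $|k|\le n$. Then use $\operatorname{tr}\Pi a\Pi=n\|a\|_{L^1}/\pi$ and $\operatorname{tr}(1-\Pi)\omega\le C/n$.

Let $F(x)=\nu\int f(u+x)f(u-x)\,du$, and let $F_2$ be the same expression with $f^2$ in place of $f$. If $y$ and $y'$ lie in the same row $j$, the overlap is $\int f(q-y)f(q-y')|\psi_j|^2dq$. Averaging over $Y_j$ shows that this row contributes $\operatorname{tr}[(F_2+F^2)\rho_j]\le C/n$.

Now let $y\in Y_j$ and $y'\in Y_{j+\ell}$ with $\ell\ge1$. The kick $K_{j+\ell}$ cancels in the overlap. Averaging over $Y_{j+\ell}$ and then over the earlier rows gives the contribution
$$
\operatorname{tr}[F\mathcal P\,\mathcal E^\ell\omega_j]=\operatorname{tr}[F\,\mathcal E^\ell(\mathcal P\omega_j)].\tag{17}
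$$
Here $\omega_j$ is the averaged relative state of $\psi_j\otimes f(q-y)\psi_j$, summed over $y\in Y_j$. By the Mecke formula,
$$
\omega_j=\nu\int b_u\rho_jb_u^*\,du,\qquad b_u(x)=e^{i\epsilon[G(u-x)+G(u+x)]}f(-x-u).
$$
The integrals of $|b_u|^2$ and $|\partial_xb_u|^2$ over $u$ are bounded uniformly in $x$, so $\omega_j$ also satisfies Eq. (15).

Insert Eq. (13) into Eq. (17). Writing $F=\int\hat F(\lambda)e^{i\lambda x}d\lambda$, we have
$$
\mathcal E_0^{*t}F=a_t(x+t\hbar k/2),\qquad\hat a_t(\lambda)=\hat F(\lambda)\prod_{l=0}^{t-1}m_0(l\hbar\lambda/2).
$$
The support of $\hat F$ is compact and avoids zero. By Eq. (9), $\hat a_t$ and each of its derivatives are therefore $O(e^{-ct})$. Since $a_\ell$ is even, $\mathcal E_0^{*\ell}F$ commutes with $\mathcal P$. Equation (16), applied to $|a_\ell|$, then bounds the first term by $Ce^{-c\ell}/n$.

Each remaining term is at most $\|B_t\|_1\|\omega_j\|_\infty$, where $B_t$ is the kernel of $\mathcal E_0^{*t}F$ multiplied by $\bar m-m_0$. We have $B_0=0$ because $m=m_0$ on the diagonal. For $t\ge1$ and $\tau=t\hbar/2$,
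$$
B_t(x,x')=(\bar m-m_0)\,\tau^{-1}\hat a_t(-r/\tau)\,e^{-irs/2\tau}.
$$
This kernel vanishes for $|r|>Ct$, and by Eq. (10) it has Gaussian decay for $|s|>Ct$. Derivatives and powers of $x$ therefore cost only powers of $t$, and
$$
\|B_t\|_1\le\|(k^2+x^2)^{-1}\|_2\,\|(k^2+x^2)B_t\|_2\le Ce^{-ct}.
$$
Thus Eq. (17) is at most $C(e^{-c\ell}/n+1/n^2)$. Summing over $j$ and $\ell$ completes the proof. ∎

### B. Interpolation between samples

We now regard $L^2$ as a real Hilbert space with scalar product $\operatorname{Re}\langle\cdot|\cdot\rangle$. A *Gaussian noise* is a centered Gaussian random vector in this space.

**Lemma 3.** *For every $\eta>0$ there are $J$ and $\gamma$, independent of $n$ and $w$, with the following property. For large $n$, on an enlarged probability space,*
$$
[\![\psi_n-X_1-\dots-X_J]\!]\le\eta ,
$$
*where each $X_i$, conditioned on suitable variables, is a Gaussian noise with covariance at most $\gamma/n^2$. The $X_i$ need not be independent.*

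*Proof.* Start from a Poisson sample and move each impurity in the rows $j>n/2$ from $y$ to $y+\sigma\xi_y$. The $\xi_y$ are independent standard normal variables, and $\sigma^2=\tau/n$ with $\tau$ fixed. The new sample is again Poisson, so we may take its wave function $\psi(\xi)$ to be $\psi_n$.

Let $\xi'$ be an independent displacement of the same starting sample. By Eq. (4), each displaced row multiplies the mean overlap by a constant:
$$
\mathbb E\langle\psi(\xi)|\psi(\xi')\rangle=\exp\Big[-n'\nu\int\operatorname{Var}_\xi e^{i\epsilon G(u+\sigma\xi)}\,du\Big]\le e^{-c\tau}.
$$
Here we used Plancherel's theorem, by which the integral equals $\int|\hat v(\lambda)|^2(1-e^{-\sigma^2\lambda^2})\,d\lambda/2\pi\ge c\sigma^2$, where $v=e^{i\epsilon G}-1$.

The average of $\psi(\xi')$ over $M$ independent choices of $\xi'$ thus has mean square norm at most $1/M+e^{-c\tau}$. Fix $M$ and $\tau$ so that this is below $\eta^2/4$. It remains to decompose a single difference $\psi(\xi')-\psi(\xi)$ to accuracy $\eta/2$.

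We use the rotation of Maurey and Pisier [15], $\xi(\theta)=\xi\cos\theta+\xi'\sin\theta$. Its derivative $\dot\xi(\theta)$ is standard normal and independent of $\xi(\theta)$. Put
$$
\dot\psi(\theta)=-i\epsilon\sigma\sum_y\dot\xi_y(\theta)\,u_y^{G'},
$$
with the responses evaluated in the sample $\xi(\theta)$. The Appendix shows that, uniformly in $n\ge\tau$ and $0<h\le1$,
$$
[\![\psi(\xi(\theta+h))-\psi(\xi(\theta))-h\dot\psi(\theta)]\!]\le C(1+\tau)h^2.\tag{18}
$$
Hence $\psi(\xi')-\psi(\xi)$ is within $C_\tau h$ of a sum of $\pi/2h$ terms $h\dot\psi(\theta)$. Fix a small $h$ that divides $\pi/2$. Conditioned on the starting sample and on $\xi(\theta)$, each term is a Gaussian noise.

Replace $G'$ by a function $f$ as in Lemma 2. By Eq. (14), this changes $\dot\psi$ by at most $C_\tau\|G'-f\|$ in root mean square, which can be made as small as desired. By Lemma 2, the conditional covariance $\Gamma$ of the modified $\dot\psi$ satisfies
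$$
\mathbb E\operatorname{tr}\Gamma^2\le C_f\sigma^4=C_f\tau^2/n^2 .
$$
Now discard the components along eigenvectors of $\Gamma$ with eigenvalue above $\gamma/n^2$. Their mean square is at most $(n^2/\gamma)\,\mathbb E\operatorname{tr}\Gamma^2\le C_f\tau^2/\gamma$, which is small for large $\gamma$. The remaining noises, with their weights $h/M$ and signs, are the $X_i$. ∎

## VI. Optimal number of replacement manifolds

### A. Lower bound

Let $\mathcal C$ be a finite, nonrandom set of unit vectors. Lemma 3 and the standard bound on the maximum of Gaussian variables give
$$
\mathbb E\max_{z\in\mathcal C}|\langle z|\psi_n\rangle|\le\eta+\frac{C_\eta}{n}\sqrt{\log2|\mathcal C|}.\tag{19}
$$
To apply this to $\mathcal G_N$, whose parameters are unbounded, we sample on a grid where they enter polynomially.

Divide $[-n^2,n^2]$ into $M=2n^3$ cells of length $1/n$, and let $\Pi$ project onto the corresponding step functions. By Eq. (6), $[\![\psi_n-\Pi\psi_n]\!]\le Cn^{-1/2}$.

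Take $\Phi\in\mathcal G_N$ with $\|\Phi\|=1$. Let $\Phi_t$ be the step function made from the values of $\Phi$ at offset $t\in[0,1/n)$ in each cell. The average of $\Phi_t$ over $t$ is $\Pi\Phi$, and the average of $\|\Phi_t\|^2$ is at most one. Therefore
$$
|\langle\Phi|\Pi\psi_n\rangle|\le\sup_{z\in\mathcal S}|\langle z|\psi_n\rangle|,
$$
where $\mathcal S$ consists of the unit step functions whose coordinates in the orthonormal basis of cells have the form
$$
z_l=\sum_{i=1}^Nc_i\,\alpha_i^{\,l}\beta_i^{\,l^2},\qquad0\le l<M.
$$

The real and imaginary parts of the $z_l$ are polynomials of degree at most $M^2$ in $6N$ real variables. Warren's theorem [16] states that $p\ge v$ real polynomials of degree at most $d$ in $v$ variables take at most $(8edp/v)^v$ patterns of signs $-,0,+$. Apply it, for $N\le n^2$, to the differences between these $2M$ polynomials and the multiples of $1/M$ in $[-1,1]$. Two elements of $\mathcal S$ with the same pattern are within distance $\sqrt{2/M}$. Choosing one element per pattern gives a net with $\log|\mathcal C|\le CN\log n$.

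Since $\mathcal G_N$ is a cone, $\operatorname{dist}(\psi_n,\mathcal G_N)^2=1-\sup_\Phi|\langle\Phi|\psi_n\rangle|^2$, and the supremum is at most one. Equation (19) now yields
$$
[\![\operatorname{dist}(\psi_n,\mathcal G_N)]\!]^2\ge1-\eta-\frac{C_\eta}{n}\sqrt{N\log n}-o(1).
$$
Taking $\eta=(1-\delta^2)/2$ proves the lower bound in Eq. (3).

The unit sphere of a fixed $N$-dimensional complex subspace has an $\eta$-net of size $(3/\eta)^{2N}$. For such a subspace, Eq. (19) gives $N\ge c_\delta n^2$.

### B. Upper bound

Dilate $q$ by the factor $n^{-1/2}$. This unitary change preserves $\mathcal G_N$, and Eq. (6) becomes
$$
[\![q\psi_n]\!]^2+[\![k\psi_n]\!]^2\le Cn^2 .
$$
The first $C_\delta n^2$ harmonic-oscillator states therefore achieve accuracy $\delta$, which completes the statement about fixed subspaces.

To gain the logarithm, we let the slopes of the manifolds vary. Consider the random packet
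$$
g=\pi^{-1/4}\exp\big[i\varphi-\tfrac12(1-i\beta)(q-q_0)^2+ik_0(q-q_0)\big].
$$
The phase $\varphi$ is uniform, the slope $\beta$ is uniform on $[0,\sqrt n]$, and $(q_0,k_0)$ is uniform in a disk of radius $Rn$, with $R\ge1$ fixed. The disk contains $D=R^2n^2/2$ Planck cells.

Put $\Theta=D\,\mathbb E|g\rangle\langle g|$. For each $\beta$, the packets with all possible centers resolve the identity. Hence $0\le\Theta\le1$, and Chebyshev's inequality gives
$$
[\![(1-\Theta)\psi_n]\!]^2\le\mathbb E\langle\psi_n|(1-\Theta)\psi_n\rangle\le C/R^2.\tag{20}
$$
The real covariance of $g$ is $\Sigma=\Theta/2D$.

Let $g'$ be an independent copy of $g$. Then $|\langle g|g'\rangle|^2\le[1+(\beta-\beta')^2/4]^{-1/2}$, and the average of $|\langle g|g'\rangle|^2$ over the center of $g'$ is at most $1/D$. For large $n$, therefore,
$$
\mathbb E|\langle g|g'\rangle|^4\le\frac{C\log n}{D\sqrt n}\le D^{-6/5}.\tag{21}
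$$

**Lemma 4.** *Let $Z$ be the Gaussian noise with covariance $\Sigma$. For every $\eta>0$ and large $n$, there is $N\le C_\eta D/\log D$ with $[\![\operatorname{dist}(Z,\mathcal G_N)]\!]\le\eta$.*

The order $D/\log D$ is familiar from sparse regression codes, whose dictionaries have independent random entries [17]. For our packets we follow Zhai's method for the central limit theorem [18]. Equation (21) lets it work with fewer summands than dimensions.

*Proof.* We couple $Z$ to $\Phi=N^{-1/2}(g_1+\dots+g_N)$, where the $g_i$ are independent copies of $g$. First project all vectors onto a finite number of oscillator states, so large that they change by at most $1/D$ in root mean square and Eq. (21) holds up to a factor of two.

Fix a small $b>0$. Let $Z_0$ be an independent isotropic noise in this space, with variance $b/D$ per real coordinate and law $\mu_0$. Set
$$
N=\Big\lceil\frac{20D}{b\log D}\Big\rceil,\qquad\lambda=\frac D{bN},\qquad\text{so that } e^\lambda\le D^{1/20}.
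$$
Let $p_g$ and $p_Z$ be the densities, relative to $\mu_0$, of $Z_0+g/\sqrt N$ and $Z_0+Z/\sqrt N$. For independent $X$ and $X'$, a Gaussian integration gives $\int p_Xp_{X'}\,d\mu_0=\mathbb Ee^{\lambda X\cdot X'}$, where the dot is the real scalar product. Consequently,
$$
\int(p_g-p_Z)^2d\mu_0=\sum_l\frac{\lambda^l}{l!}\big\|\mathbb Eg^{\otimes l}-\mathbb EZ^{\otimes l}\big\|^2
\le2\sum_{l\ge4}\frac{\lambda^l}{l!}\big[\mathbb E(g\cdot g')^l+\mathbb E(Z\cdot Z')^l\big],
$$
because the moments agree through third order.

Since $|g\cdot g'|\le1$, Eq. (21) bounds the first part by $Ce^\lambda D^{-6/5}$. For the second part, $\mathbb Ee^{\sqrt D\,Z\cdot Z'}=\det(1-D\Sigma^2)^{-1/2}\le2$. All terms of this series are nonnegative, so the second part is at most $4\lambda^4/D^2$. Jensen's inequality gives $p_Z\ge e^{-\lambda/2}$, and thus
$$
\chi^2=\int\frac{(p_g-p_Z)^2}{p_Z}\,d\mu_0\le CD^{-11/10}.
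$$

Let $W_2$ denote the least root mean square distance over all couplings of two laws. Talagrand's inequality [19] bounds $W_2^2$ from a Gaussian law by twice its largest variance times the relative entropy. The relative entropy is at most $\chi^2$, and the largest variance here is at most $2/D$. Hence
$$
W_2\big(Z_0+g/\sqrt N,\;Z_0+Z/\sqrt N\big)\le CD^{-21/20}.
$$
Adding the same independent vector to both sides cannot increase $W_2$. Replacing the $N\le D$ summands one at a time therefore gives a coupling with
$$
[\![(Z_0+\Phi)-(Z_0'+Z)]\!]\le CD^{-1/20},
$$
where $Z_0'$ has the same law as $Z_0$.

Let $\Pi$ project onto the first $\lceil D/\sqrt b\,\rceil$ oscillator states. Then $[\![\Pi Z_0]\!]^2\le3\sqrt b$. Since $\mathbb E\langle g|q^2+k^2|g\rangle\le CD$, we also have $[\![(1-\Pi)\Phi]\!]^2=[\![(1-\Pi)Z]\!]^2\le C\sqrt b$. It follows that $[\![\Phi-Z]\!]\le Cb^{1/4}+o(1)$, and we choose $b$ small. ∎

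We can now finish the proof of Theorem 2. Choose $R$ in Eq. (20), and take $\eta=\delta/3$ in Lemma 3, so that
$$
[\![\psi_n-\Theta X_1-\dots-\Theta X_J]\!]\le2\delta/3 .
$$
The conditional covariance of $\Theta X_i$ is at most $\gamma\Theta^2/n^2\le\gamma R^2\Sigma$. Let $X_i'$ be a conditionally independent Gaussian noise whose covariance makes up the difference. Then both $\Theta X_i+X_i'$ and $\Theta X_i-X_i'$ have the law of $R\sqrt\gamma\,Z$, and $\Theta X_i$ is their average.

Apply Lemma 4 to each of these $2J$ vectors, with $\eta=\delta/(3JR\sqrt\gamma)$. This approximates $\psi_n$ within $\delta$ by $2JN\le C_\delta n^2/\log n$ Gaussians. ∎

## VII. Discussion and Conclusions

The exponential growth of the RM expansion comes from its bookkeeping. A fixed lattice with analytic matrix elements removes it and gives a uniform error bound, however many caustics have formed. For a homogeneous sample, the size of this lattice is optimal up to logarithms.

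The exact order $n^2/\log n$ has a simple interpretation. The flow covers about $n^2$ Planck cells. By Eq. (19), no description with $o(n^2)$ bits retains a finite overlap with the wave function. A packet with adjustable center and slope carries order $\log n$ useful bits, even if its parameters are known to infinite precision. Lemma 4 shows that this capacity can be used.

The lower bound does not depend on how the packets are found. It applies to frozen and thawed Gaussians, to spawning, and to the adaptive methods of Refs. [8,9], including expansions with large cancellations. It also covers polynomial prefactors, since a prefactor of degree $d$ is a limit of $d+1$ coalescing packets. For a beam as wide as the lateral spreading, $w=n^{3/2}$, the optimal count is of order $\sqrt n/\log n$ per unit width.

The upper bound in Theorem 2 proves that an optimal expansion exists, but gives no efficient way to compute it. The explicit algorithm is that of Theorem 1. We have not optimized the constants, and the logarithmic gain is asymptotic. Finally, the impulse approximation of Ref. [1] is kept throughout. Collisions of finite duration weaken the scattering of electrons with large transverse momentum, so the exponent may differ in that case.

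## Appendix: Estimates for a single row

*Proof of Eq. (9).* Let $v(u)=H(u)+H(-u)$. We claim that $\int(1-\cos\epsilon v)\ge c\int v^2$. This is immediate if $\sup|\epsilon v|\le1$. Otherwise, since $|v'|\le4$ and $v$ vanishes at infinity, $\frac12\le|\epsilon v|\le1$ on an interval of length at least $1/8|\epsilon|$, while $\int v^2\le C$. Gaussian integration gives
$$
\int v^2=\sqrt{8\pi}\,\big[1-e^{-r^2/2}-e^{-s^2/2}+e^{-(r^2+s^2)/2}\cosh rs\big]\ge\sqrt{8\pi}\,(1-e^{-r^2/2})(1-e^{-s^2/2}).
$$
The same argument applies to $m_0$, with $\int H^2=\sqrt{2\pi}(1-e^{-r^2/2})$.

*Proof of Eq. (10).* The function $H$ is odd about the midpoint of $x$ and $x'$, so $\int\sin\epsilon H=0$. Hence
$$
\log m-\log m_0=\nu\int\big(e^{i\epsilon H(u)}-1\big)\big(e^{i\epsilon H(-u)}-1\big)\,du .
$$
The two factors and their derivatives have Gaussian decay away from $\{x,x'\}$ and $\{-x,-x'\}$, respectively. These sets are at distance at least $|s|-|r|$. Both logarithms are bounded with bounded derivatives, and Eq. (10) follows.

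*Proof of Eq. (18).* By rotation invariance, take $\theta=0$. A superscript $h$ refers to the sample $\xi(h)$. In a displaced row, write $K_j^h=K_je^{i\beta}$, and let
$$
\beta_1=-\epsilon\sigma\sum_y\xi_y'\,G'(q-y-\sigma\xi_y).
$$
Both $\beta$ and $\beta_1$ are stationary Poisson sums of mean zero. Taylor's formula for each term and Eq. (4) for the cumulants give
$$
\mathbb E\beta^2\le C\sigma^2h^2,\quad\mathbb E\beta^4\le C\sigma^4h^4,\quad\mathbb E\beta_1^2\le C\sigma^2,\quad\mathbb E(\beta-h\beta_1)^2\le C\sigma^2h^4 .
$$
Thus $|\mathbb Ee^{i\beta}-1|\le C\sigma^2h^2$. Each displaced row multiplies $\mathbb E\langle\psi_j|\psi_j^h\rangle$ by the constant $\mathbb Ee^{i\beta}$, so $[\![\psi_j^h-\psi_j]\!]^2\le C\tau h^2$.

The linear response obeys $\dot\psi_j=K_j(U\dot\psi_{j-1}+i\beta_1U\psi_{j-1})$. The error $e_j=\psi_j^h-\psi_j-h\dot\psi_j$ therefore satisfies $e_j=K_j(Ue_{j-1}+R_j)$, where
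$$
R_j=(e^{i\beta}-1-ih\beta_1)\,U\psi_{j-1}^h+ih\beta_1\,U(\psi_{j-1}^h-\psi_{j-1}).
$$
Row $j$ is independent of the earlier rows. The average of $R_j$ over row $j$ has norm at most $C\sigma^2h^2$, and $[\![R_j]\!]^2\le C(1+\tau)\sigma^2h^4$. Hence
$$
[\![e_j]\!]^2\le[\![e_{j-1}]\!]^2+C\sigma^2h^2[\![e_{j-1}]\!]+C(1+\tau)\sigma^2h^4 .
$$
Summing over the rows and using $n\sigma^2=\tau$ gives $\max_j[\![e_j]\!]\le C(1+\tau)h^2$.
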